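\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\uCM}{\underline{\mathrm{CM}}\,}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
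\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Grothendieck groups of compound Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every curve in a complete local compound Du Val singularity $R$, isolated or not, is rationally equivalent to zero. From this we (1) prove Steele's conjecture that $G_0(R)\cong\Z\oplus\Cl(R)$, (2) prove Steele's conjecture that the singularity category of a Gorenstein minimal model of dimension three has trivial Grothendieck group, (3) compute $K_{-1}$ of every Gorenstein terminal threefold, extending a formula of Kalck--Pavic--Shinder in type $cA_n$.

For a terminal threefold singularity of index $r$, we show that the Chow group of curves is cyclic of order $r$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\parskip 5pt

\section{Introduction}

\subsection{Motivation}
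Over a complete normal complex surface singularity $R$, the class of a module in the Grothendieck group is determined by its rank and its determinant (see e.g.\ \cite{AR}), so that
\begin{equation}\label{eq:main}
G_0(R)\cong\Z\oplus\Cl(R).
\end{equation}
In dimension three this usually fails. The difference between the two sides is the Chow group $A_1(R)$ of curves modulo rational equivalence.

Compound Du Val (cDV) singularities are the basic singularities of the Gorenstein minimal model program in dimension three \cite{R1}. In order to measure how far a singular minimal model is from a crepant resolution, Steele \cite[\S1.5, \S1.1]{St} made the following two conjectures.
\begin{enumerate}
\item[(A)] If $R$ is a local cDV singularity, then $K_0(\uCM R)\cong\Cl(R)$.
\item[(B)] If $R$ is a three-dimensional Gorenstein ring with rational singularities and $X\to\Spec R$ is a minimal model, then $K_0(\Dsg(X))=0$.
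\end{enumerate}
As is usual for cDV singularities, we take the ring in (A) to be complete.

Building on work of Navkal \cite{N}, Steele proved \eqref{eq:main} in four cases: type $cA_n$, polyhedral quotient singularities, isolated cDV singularities with a noncommutative crepant resolution, and isolated cDV singularities which have a minimal model with only $cA_n$ points. She verified (B) in the last case. Kalck--Pavic--Shinder \cite{KPS} treated isolated $cA_n$ singularities by Kn\"orrer periodicity, and deduced a formula for $K_{-1}$ of threefolds with such singularities. More generally, a noncommutative resolution forces $G_0(R)$ to be finitely generated \cite{DITV}.

These computations rely on an equation $uv=g(x,t)$, or on a crepant modification which simplifies the singularity. Neither exists for a factorial isolated singularity of type $cD_n$ or $cE_n$, which is its own minimal model. In this paper we prove (A) and (B) by an argument which does not depend on the Dynkin type.

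\subsection{Main Results}
The first result is local, and proves (A).

\begin{theorem}[\ref{thm:cDV}]\label{intro:cDV}
Let $R$ be a complete local cDV singularity, not necessarily isolated. Then $A_1(R)=0$, and rank and determinant induce isomorphisms
\[
G_0(R)\cong\Z\oplus\Cl(R),\qquad K_0(\uCM R)\cong\Cl(R).
\]
\end{theorem}

The vanishing of $A_1$ extends to cDV singularities of higher dimension (see \ref{cor:higher}).

We then globalise. The class of schemes in the next result is defined in \ref{def:GT}. It contains quasi-projective Gorenstein terminal threefolds, their local rings at closed points, and the minimal models in (B).

\begin{theorem}[\ref{thm:global}]
Let $X$ be a Gorenstein terminal threefold. Then
\[
K_0(\Dsg(X))\cong\Cl(X)/\Pic(X),
\]
and there is an exact sequence
\[
0\to\Pic(X)\to\Cl(X)\to\bigoplus_{x\in\Sing X}\Cl(\widehat{\cO}_{X,x})\to K_{-1}(X)\to0.
\]
\end{theorem}

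In particular, for isolated singularities (A) also holds before completion. We obtain (B) together with a converse.

\begin{cor}[\ref{cor:factorial}]
A Gorenstein terminal threefold $X$ is $\Q$-factorial if and only if $K_0(\Dsg(X))=0$.
\end{cor}

There is also a moving lemma with integer coefficients.

\begin{cor}[\ref{cor:moving}]
On a quasi-projective Gorenstein terminal threefold, every one-cycle is rationally equivalent to one whose support avoids the singular points.
\end{cor}

The proof of \ref{intro:cDV} has two steps. After a finite base change, $R$ acquires a simultaneous resolution, on which all one-cycles are trivial. This shows that $A_1(R)$ has finite exponent. To remove the torsion, we use the method of Bloch \cite{Bl}, Merkurjev--Suslin \cite{MS} and Colliot-Th\'el\`ene--Sansuc--Soul\'e \cite{CSS}, which bounds torsion cycles of codimension two by \'etale classes of degree three. A second use of the simultaneous resolution shows that these classes vanish at the generic point. This bounds $A_1(R)$ by the fundamental group of the punctured spectrum, which is trivial.

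\subsection{Special cases: higher index}
The same bound applies to terminal singularities which are not Gorenstein, and it is attained.

\begin{theorem}[\ref{thm:terminal}]
Let $R$ be the completion of a terminal threefold singularity of index $r$. Then $A_1(R)\cong\Z/r$, and there is an exact sequence
\[
0\to\Z/r\to G_0(R)\to\Z\oplus\Cl(R)\to0.
\]
\end{theorem}

Isolated quotient singularities were treated in \cite{AR,PS}. The comparison between cycles and the fundamental group is in the spirit of Saito's class field theory for two-dimensional local rings \cite{Sa}; see also \cite{KS} for related results on Kato homology.

\subsection*{Conventions}
All schemes are separated and excellent over $\C$. Unless stated otherwise, $R$ is a three-dimensional complete normal local $\C$-algebra with residue field $\C$. We also adopt the following notation.
\begin{enumerate}
\item A \emph{curve} is an integral closed subscheme of dimension one.
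\item We write $k(z)$ for the residue field of a point $z$, and $k(Z)$ and $Z_{\reg}$ for the function field and the regular locus of an integral scheme $Z$.
\item Cohomology and fundamental groups are \'etale. We use the roots of unity $\exp(2\pi i/m)$ to trivialise all Tate twists.
\end{enumerate}

\section{Algebraic Preliminaries}

In this section we relate Grothendieck groups to Chow groups, and then recall some facts about singularity categories.

\begin{notation}\label{not:G0}
Let $Z$ be a normal integral scheme of dimension three.
\begin{enumerate}
\item Write $F^p\subseteq G_0(Z)$ for the subgroup generated by the coherent sheaves supported in codimension at least $p$.
\item Write $\CH^2(Z)$ for the group of codimension two cycles, modulo divisors of rational functions on prime divisors.
\item Write $c_1\colon G_0(Z)\to\Cl(Z)=\Pic(Z_{\reg})$ for the map which restricts to $Z_{\reg}$ and takes the determinant.
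\end{enumerate}
\end{notation}

The following is standard.

\begin{lemma}\label{lem:filtration}
The map $(\rk,c_1)\colon G_0(Z)\to\Z\oplus\Cl(Z)$ is surjective with kernel $F^2$. Moreover $[W]\mapsto[\cO_W]$ induces an isomorphism $\CH^2(Z)\cong F^2/F^3$.
\end{lemma}
\begin{proof}
Consider Quillen's spectral sequence
\[
E_1^{p,q}=\bigoplus_{\operatorname{codim}z=p}K_{-p-q}(k(z))\Longrightarrow G_{-p-q}(Z),
\]
in which $E_1^{p-1,-p}\to E_1^{p,-p}$ is the divisor map \cite[\S7.5]{Q}, \cite[V.9]{W}. No higher differential starts or ends at $E_2^{1,-1}$, so $F^1/F^2\cong\Cl(Z)$. Since $c_1(\cO_W)=[W]$ for every prime divisor $W$, the first statement follows.

The only higher differential which involves $E_2^{2,-2}=\CH^2(Z)$ is $d_2\colon E_2^{0,-1}\to E_2^{2,-2}$. As $Z$ is normal, $E_2^{0,-1}=\cO(Z)^{\times}$. Every global unit lifts to $K_1(Z)$, and hence to $G_1(Z)$, so $d_2=0$.
\end{proof}

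\begin{cor}\label{cor:ses}
There is an exact sequence
\[
0\to A_1(R)\to G_0(R)\xrightarrow{(\rk,c_1)}\Z\oplus\Cl(R)\to0.
\]
\end{cor}
\begin{proof}
We have $A_1(R)=\CH^2(\Spec R)$, so by \ref{lem:filtration} it suffices to show that the residue field has class zero. The normalisation of any curve in $\Spec R$ is $\Spec\C[[s]]$, and it is finite over $R$. Now use the exact sequence $0\to\C[[s]]\xrightarrow{s}\C[[s]]\to\C\to0$.
\end{proof}

Write $\Dsg(Z)=\mathrm{D}^{\mathrm{b}}(\operatorname{coh}Z)/\operatorname{Perf}Z$. Its Grothendieck group is the cokernel of $K_0(Z)\to G_0(Z)$. When $R$ is Gorenstein, $\Dsg(\Spec R)$ is equivalent to the stable category $\uCM R$ of maximal Cohen--Macaulay modules \cite{Bu}, and so
\begin{equation}\label{eq:stable}
K_0(\uCM R)\cong G_0(R)/\Z[R].
\end{equation}

A strictly full triangulated subcategory $\mathcal A\subseteq\mathcal T$ is \emph{dense} if every object of $\mathcal T$ is a summand of an object of $\mathcal A$.

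\begin{theorem}\label{thm:Dsg}
Let $Z$ be a Gorenstein scheme of finite dimension with an ample line bundle, whose singular locus is a finite set of closed points.
\begin{enumerate}
\item \cite[3.2]{IW}, see also \cite{O,KMV}. Completion gives a fully faithful functor
\[
\Dsg(Z)\to\mathcal T:=\bigoplus_{z\in\Sing Z}\uCM\widehat{\cO}_{Z,z}
\]
which identifies $\mathcal T$ with the idempotent completion of $\Dsg(Z)$.
\item \cite[2.1, 2.3]{T}. If $\mathcal A\subseteq\mathcal T$ is dense, then $K_0(\mathcal A)\to K_0(\mathcal T)$ is injective. An object of $\mathcal T$ belongs to $\mathcal A$ if and only if its class belongs to $K_0(\mathcal A)$.
\item \cite{Sc}, see also \cite[\S1]{PS}. There is an exact sequence
\[
G_0(Z)\to K_0(\mathcal T)\to K_{-1}(Z)\to0.
\]
\end{enumerate}
\end{theorem}

\section{Geometric Preliminaries}

This section recalls \'etale homology and its relation to torsion cycles, followed by the facts that we need about cDV singularities.

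\subsection{\'Etale homology}

\begin{notation}\label{not:homology}
Fix a closed embedding of $\Spec R$ into $B=\Spec\C[[x_1,\dots,x_b]]$. Let $h\colon Z\to B$ be quasi-projective.
\begin{enumerate}
\item For $z\in Z$, set
\[
\delta(z)=\dim\overline{\{h(z)\}}+\operatorname{trdeg}\bigl(k(z)/k(h(z))\bigr),
\]
and let $Z_{(p)}$ be the set of points with $\delta(z)=p$. If $h$ is projective, then $\delta(z)=\dim\overline{\{z\}}$.
\item Let $A_1(Z)$ be the cokernel of $\dv\colon\bigoplus_{z\in Z_{(2)}}k(z)^{\times}\to\bigoplus_{z\in Z_{(1)}}\Z$. It is covariant for proper morphisms \cite[\S20.1]{F}. If $Z$ is integral of dimension three and $h$ is projective, then $A_1(Z)=\CH^2(Z)$.
\item For $\Lambda=\Z/m$, set $H_i(Z,\Lambda)=H^{2b-i}(Z,\mathbf{R}h^!\Lambda)$. For $\Lambda=\Q/\Z$, take the direct limit over $m$. These groups depend only on the reduced scheme. If $Z$ is closed in $B$, then they are the groups $H^{2b-i}_Z(B,\Lambda)$.
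\end{enumerate}
\end{notation}

The next theorem collects the standard properties of these groups. Parts (2) and (4) are absolute purity and local duality \cite[XVI, XVII]{ILO}. Part (3) is the niveau spectral sequence of \cite[\S3]{BO}, whose differentials are identified in this generality in \cite[\S1]{JSS}.

\begin{theorem}\label{thm:homology}
With notation as in \ref{not:homology}, the following hold.
\begin{enumerate}
\item For a closed subset $Z'\subseteq Z$ there is an exact sequence, natural in $Z'$,
\[
H_i(Z',\Lambda)\to H_i(Z,\Lambda)\to H_i(Z\setminus Z',\Lambda)\xrightarrow{\partial}H_{i-1}(Z',\Lambda).
\]
\item If $Z$ is regular and integral, with generic point in $Z_{(d)}$, then $H_i(Z,\Lambda)\cong H^{2d-i}(Z,\Lambda)$, compatibly with restriction to open subsets.
\item There is a spectral sequence, natural for closed immersions,
\[
E^1_{p,q}=\bigoplus_{z\in Z_{(p)}}H^{p-q}(k(z),\Lambda)\Longrightarrow H_{p+q}(Z,\Lambda).
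\]
Up to sign, $d^1$ is given by the residue maps of Galois cohomology.
\item If $Z$ is a nonempty closed subset of $B$, with closed point $o$, then
\[
H_2(Z,\Z/m)\cong\operatorname{Hom}\bigl(H^1(Z\setminus o,\Z/m),\Z/m\bigr),
\]
naturally for inclusions of closed subsets.
\end{enumerate}
\end{theorem}

In (4) we have used that $Z$ is strictly henselian, so that $H^2_o(Z,\Z/m)\cong H^1(Z\setminus o,\Z/m)$.

In (3), the term $E^1_{p,q}$ vanishes when $q>p$, and Kummer theory gives $E^2_{1,1}=A_1(Z)\otimes\Lambda$. The edge map is therefore a \emph{cycle class map}
\begin{equation}\label{eq:cycle}
A_1(Z)\to H_2(Z,\Z/m).
\end{equation}
It is natural for closed immersions, and it is surjective if $\delta\leq1$ on $Z$.

The following is the argument of \cite{Bl,MS,CSS}, written in homology so that it applies to singular schemes.

\begin{lemma}\label{lem:torsion}
Let $X=\Spec R$. Then the torsion subgroup of $A_1(X)$ is a quotient of
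\[
N(X):=\ker\bigl(H_3(X,\Q/\Z)\to H^3(k(X),\Q/\Z)\bigr).
\]
\end{lemma}
\begin{proof}
Take $\Lambda=\Q/\Z$ in \ref{thm:homology}(3). Since $E^1_{p,q}=0$ when $p>3$ or $q>p$, no higher differential starts or ends at $E^2_{2,1}$. For the same reason, the only terms of total degree three are $E_{2,1}$ and $E_{3,0}$. Hence $N(X)\cong E^2_{2,1}$.

Consider the complex $C_3\to C_2\to C_1$ given by the tame symbol and the divisor map,
\[
K_2(k(X))\longrightarrow\bigoplus_{z\in X_{(2)}}k(z)^{\times}\xrightarrow{\ \dv\ }\bigoplus_{z\in X_{(1)}}\Z.
\]
For a field $L$ containing $\C$, the Galois symbol $K_j(L)/m\to H^j(L,\Z/m)$ is an isomorphism for $j\leq2$, by Kummer theory and the Merkurjev--Suslin theorem \cite{MS}. It is compatible with residues. So the row $q=1$ of the $E^1$ page is $C_\bullet\otimes\Q/\Z$, up to sign, and $N(X)$ is the homology of this complex at $C_2\otimes\Q/\Z$.

Given a cycle $c\in C_2\otimes\Q/\Z$, choose a lift $\tilde c\in C_2\otimes\Q$. Then $\dv\tilde c$ lies in the subgroup $C_1$ of $C_1\otimes\Q$, and its class in $A_1(X)$ is torsion. Two lifts differ by the image of an element of $C_2$, so this class does not depend on the lift. If $c$ is a boundary, then $\tilde c$ can be chosen to be a boundary, and the class is zero. We obtain a homomorphism from $N(X)$ to the torsion subgroup of $A_1(X)$.

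Finally, if $\gamma\in C_1$ satisfies $m\gamma=\dv a$ with $a\in C_2$ and $m\geq1$, then $a\otimes\frac1m$ is a cycle which maps to the class of $\gamma$.
\end{proof}

\subsection{cDV singularities}

\begin{definition}
A \emph{cDV singularity} is a $\C$-algebra isomorphic to
\[
\C[[u,v,x,t]]/(f+tg),
\]
where $f\in\C[[u,v,x]]$ is the equation of a Du Val singularity and $g\in\C[[u,v,x,t]]$.
\end{definition}

Equivalently, it is a complete local flat $\C[[t]]$-algebra whose closed fibre is a Du Val singularity. Its singular locus meets $t=0$ at most in the closed point, and so has dimension at most one. Being a hypersurface, it is therefore a normal domain. The definition allows the regular ring of dimension three.

\begin{lemma}\label{lem:pi1}
Let $R$ be a cDV singularity with punctured spectrum $U$. Then $\pi_1(U)=1$. If $R$ is isolated, then $\Cl(R)$ is torsion-free.
\end{lemma}
\begin{proof}
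Over a local complete intersection ring of dimension at least three, every finite \'etale cover of the punctured spectrum extends to a finite \'etale cover of the whole spectrum \cite[X, 3.4]{SGA2}. Since $R$ is strictly henselian, this gives the first statement. If $R$ is isolated, then $\Cl(R)=\Pic(U)$, and by the Kummer sequence its $m$-torsion is a quotient of $H^1(U,\Z/m)=0$.
\end{proof}

We will use simultaneous resolution in the following form.

\begin{theorem}[\cite{Br,Sl}]\label{thm:simres}
For each Du Val singularity there is a flat morphism of affine varieties $\cX\to T$, whose completion at some point $o\in\cX$ is a versal deformation of the singularity, and whose geometric fibres are surfaces with at worst Du Val singularities. Moreover there are a finite surjective morphism $T'\to T$ and a projective morphism
\[
\cY\to\cX\times_TT'
\]
such that $\cY$ is smooth over $T'$, and over each geometric point of $T'$ this morphism is the minimal resolution.
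\end{theorem}

\section{One-cycles}\label{sec:cycles}

In \S\ref{sub:bound} we introduce a class of alterations, and show that the existence of one bounds $A_1(R)$ by the fundamental group of the punctured spectrum (see \ref{thm:bound}). In \S\ref{sub:cDV} we construct such an alteration for each cDV singularity (see \ref{prop:exists}), and deduce (A). Throughout this section $X=\Spec R$, and $U$ is its punctured spectrum.

\subsection{Cellular alterations}\label{sub:bound}

\begin{definition}\label{def:cellular}
A \emph{cellular alteration of degree $e$} is a projective surjective morphism $\rho\colon Y\to X$, where $Y$ is regular and integral and $[k(Y):k(X)]=e$, together with closed subsets $D_0\subseteq D_1\subseteq\dots\subseteq D_k=D\subsetneq Y$, such that the following hold.
\begin{enumerate}
\item The closed fibre of $\rho$ has dimension at most one.
\item $\rho(Y\setminus D)\subseteq X_{\reg}$.
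\item $\dim D_0\leq1$. For $j\geq1$, the reduced scheme $D_j\setminus D_{j-1}$ is isomorphic over $X$ to $\mathbb A^1_{L_j}$, where $L_j$ is a finite extension of the function field of a curve in $X$.
\item For each curve $\Gamma\subset X$, the cycle $e[\Gamma]$ is the pushforward of a one-cycle on $Y$.
\end{enumerate}
\end{definition}

We fix a cellular alteration throughout this subsection, and write $C$ for its closed fibre. The first lemma uses only condition (1). It rests on Serre's splitting argument; compare \cite[\S3.5]{V}.

\begin{lemma}\label{lem:Y}
$A_1(Y)=0$, and $H_3(Y,\Z/m)=0$ for all $m\geq1$.
\end{lemma}
\begin{proof}
By \ref{thm:homology}(2) and proper base change, $H_3(Y,\Z/m)\cong H^3(Y,\Z/m)\cong H^3(C,\Z/m)$. This is zero, since $C$ is a $\C$-scheme of finite type and of dimension at most one.

Let $\mathcal E$ be a vector bundle of rank $n\geq2$ on $Y$, generated by a finite-dimensional $\C$-vector space $W$ of global sections. The pairs $(y,w)\in C\times W$ with $w(y)=0$ form a closed subset of dimension at most $1+\dim W-n<\dim W$. So some $w\in W$ has no zero on $C$. Every nonempty closed subset of $Y$ meets $C$, because $\rho$ is proper, and hence $w$ has no zero on $Y$. The quotient $\mathcal E/\cO_Yw$ is a globally generated vector bundle of rank $n-1$. By induction,
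\begin{equation}\label{eq:serre}
[\mathcal E]=(n-1)+[\det\mathcal E]\quad\text{in }K_0(Y).
\end{equation}

Let $J\subseteq K_0(Y)$ be the subgroup generated by the elements $[\mathcal L]-1$, where $\mathcal L$ is a globally generated line bundle. Applying \eqref{eq:serre} to $\mathcal L\oplus\mathcal L'$ gives $([\mathcal L]-1)([\mathcal L']-1)=0$, so $J^2=0$. Thus $a\mapsto1+a$ is a homomorphism from $J$ to $K_0(Y)^\times$. In particular, every element of $1+J$ is the class of a line bundle.

The subring $\Z+J$ contains all globally generated vector bundles, by \eqref{eq:serre}. It also contains the inverse of a very ample line bundle. Every vector bundle becomes globally generated after a twist, so $K_0(Y)=\Z+J$. An element of rank zero therefore has the form $[\mathcal M]-1$ for a line bundle $\mathcal M$, and it vanishes if its determinant $\mathcal M$ is trivial.

Since $Y$ is regular, $G_0(Y)=K_0(Y)$. We have shown that $(\rk,c_1)$ is injective, so $F^2=0$ and $A_1(Y)=0$ by \ref{lem:filtration}.
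\end{proof}

The next lemma uses condition (3) to show that classes of degree three on $Y\setminus D$ are supported on divisors.

\begin{lemma}\label{lem:generic}
The restriction map $H^3(Y\setminus D,\Q/\Z)\to H^3(k(Y),\Q/\Z)$ is zero.
\end{lemma}
\begin{proof}
It suffices to prove this with coefficients in $\Z/m$, which we drop from the notation. Each $L_j$ is isomorphic to $\C((s))$, so it has cohomological dimension one. The generic point of $\mathbb A^1_{L_j}$ has $\delta=2$. By \ref{thm:homology}(2) and homotopy invariance,
\[
H_2(D_j\setminus D_{j-1})\cong H^2(\mathbb A^1_{L_j})\cong H^2(L_j)=0.
\]
By \ref{thm:homology}(1), each map $H_2(D_{j-1})\to H_2(D_j)$ is thus surjective. Since \eqref{eq:cycle} is surjective for $D_0$, every element of $H_2(D)$ is the class of a one-cycle.

Let $\alpha\in H^3(Y\setminus D)=H_3(Y\setminus D)$, and choose a one-cycle $\gamma$ on $D$ with class $\partial\alpha$. By \ref{lem:Y}, $\gamma$ is a finite sum of divisors of rational functions on prime divisors of $Y$. Let $D'\subsetneq Y$ be the union of $D$ and these prime divisors. Then $\gamma$ is zero in $A_1(D')$, so $\partial\alpha$ maps to zero in $H_2(D')$.

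By naturality, the restriction of $\alpha$ to $Y\setminus D'$ has zero boundary in $H_2(D')$. It therefore comes from $H_3(Y)$, which is zero by \ref{lem:Y}.
\end{proof}

The following is the main result of this subsection.

\begin{theorem}\label{thm:bound}
If $X$ admits a cellular alteration of degree $e$, then $A_1(R)$ is a subquotient of $\operatorname{Hom}\bigl(H^1(U,\Z/e^2),\Z/e^2\bigr)$.
\end{theorem}
\begin{proof}
By \ref{def:cellular}(4) and \ref{lem:Y}, we have $eA_1(R)\subseteq\rho_*A_1(Y)=0$. In particular $A_1(R)$ is torsion, so \ref{lem:torsion} gives a surjection
\[
\varphi\colon N(X)\to A_1(R),\qquad\text{with }\varphi(eN(X))=0.
\]

Set $H=H_3(X,\Q/\Z)$ and take $\alpha\in H$. The image $\alpha_\eta$ of $\alpha$ in $H^3(k(X),\Q/\Z)$ comes from $H_3(X_{\reg},\Q/\Z)=H^3(X_{\reg},\Q/\Z)$. By \ref{def:cellular}(2), the pullback of $\alpha_\eta$ to $k(Y)$ comes from $H^3(Y\setminus D,\Q/\Z)$, and so it vanishes by \ref{lem:generic}. Corestriction from $k(Y)$ to $k(X)$ now gives $e\alpha_\eta=0$. Thus $eH\subseteq N(X)$.

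It follows that $e^2H\subseteq eN(X)\subseteq\ker\varphi$. Hence $A_1(R)$ is a quotient of the subgroup $N(X)/e^2H$ of $H/e^2H$. Finally, the coefficient sequence
\[
0\to\Z/e^2\to\Q/\Z\xrightarrow{e^2}\Q/\Z\to0
\]
embeds $H/e^2H$ into $H_2(X,\Z/e^2)$, and we conclude by \ref{thm:homology}(4).
\end{proof}

\subsection{The cDV case}\label{sub:cDV}

We now pull back the simultaneous resolution of \ref{thm:simres}. The use of this cover to study cDV singularities goes back to Reid \cite{R1}.

\begin{prop}\label{prop:exists}
Every cDV singularity admits a cellular alteration.
\end{prop}
\begin{proof}
Apply \ref{thm:simres} to $R/(t)$. By versality, there is a morphism $\Spec\C[[t]]\to T$ such that $R$ is the completion at $o$ of the pullback of $\cX$. The morphism $T'\to T$ is finite and surjective, and each finite extension of $\C((t))$ is obtained by extracting a root of $t$. So after a substitution $t=s^e$ there is a lift $\Spec\C[[s]]\to T'$. Pulling back along this lift gives a projective morphism
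\[
\cY'\to\cX'
\]
of flat $\C[[s]]$-schemes, where $\cY'$ is smooth over $\C[[s]]$. It is an isomorphism over the locus where $\cX'$ is smooth over $\C[[s]]$.

Set $L=\C((s))$. The geometric generic fibre of $\cX'$ has finitely many singular points, and the reduced fibre of $\cY'$ over each is a tree of projective lines. Replacing $e$ by a multiple, we may assume that these singular points are $L$-rational, that all components of the trees are isomorphic to $\mathbb P^1_L$, and that their intersection points are $L$-rational.

The completion of $\cX'$ at $o$ is the cDV singularity $R'=R[s]/(s^e-t)$. Set
\[
X'=\Spec R',\qquad Y=\cY'\times_{\cX'}X',
\]
and let $\rho$ be the composition of $\pi\colon Y\to X'$ and $\psi\colon X'\to X$. The morphism $\psi$ is finite and flat of degree $e$. Since $\cX'$ is excellent, $X'\to\cX'$ is a regular morphism, and so $Y$ is regular. By flatness $\pi$ is birational, and so $Y$ is integral.

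Let $\Sigma\subset X'$ be the preimage of the locus where $\cX'$ is not smooth over $\C[[s]]$. If the closure of an $L$-point of $\cX'$ contains $o$, then it is a section over $\C[[s]]$, and it is unchanged by completion at $o$. Hence $\Sigma$ is the union of the closed point and finitely many sections $\Sigma_1,\dots,\Sigma_l$, where $l\geq0$. The morphism $\pi$ is an isomorphism over $X'\setminus\Sigma$. Its reduced fibre over the generic point of $\Sigma_i$ is one of the above trees, which we call $E_i$. Set $D=\pi^{-1}(\Sigma)$. We check the conditions in \ref{def:cellular}.

(1) The closed fibre $C$ is supported on the exceptional locus of the minimal resolution of $R/(t)$, so it has dimension one.

(2) The scheme $X'\setminus\Sigma\cong Y\setminus D$ is regular. Regularity descends along flat local homomorphisms, so its image under $\psi$ lies in $X_{\reg}$.

(3) As a set, $D$ is the disjoint union of $C$ and the trees $E_i$. Order the components $E_{i1},E_{i2},\dots$ of $E_i$ so that each one after the first meets the union of its predecessors in exactly one point. Choose an $L$-point $p_i\in E_{i1}$, and set
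\[
D_0=C\cup\{p_1,\dots,p_l\}.
\]
Define $D_1,D_2,\dots$ by adding the components $E_{ij}$ one at a time, in lexicographic order. Each of these sets is closed, because a closed subset of $E_i$ acquires only points of $C$ on taking its closure in $Y$. We have $\dim D_0=1$, and each difference $D_j\setminus D_{j-1}$ is $\mathbb P^1_L$ with one $L$-point removed.

(4) Every curve in $X'$ is the birational image of a curve in $Y$. For $\Sigma_i$ take the closure of $p_i$, and otherwise take the strict transform. So every one-cycle on $X'$ is a pushforward from $Y$. Since $e[\Gamma]=\psi_*\psi^*[\Gamma]$, the condition follows.
\end{proof}

\begin{theorem}\label{thm:cDV}
Let $R$ be a cDV singularity. Then $A_1(R)=0$, and the maps
\[
(\rk,c_1)\colon G_0(R)\to\Z\oplus\Cl(R),\qquad c_1\colon K_0(\uCM R)\to\Cl(R)
\]
are isomorphisms.
\end{theorem}
\begin{proof}
By \ref{lem:pi1}, $H^1(U,\Z/m)=0$ for every $m$. Hence $A_1(R)=0$ by \ref{prop:exists} and \ref{thm:bound}. The isomorphisms follow from \ref{cor:ses} and \eqref{eq:stable}.
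\end{proof}

The vanishing passes to deformations of Du Val singularities over any base of positive dimension.

\begin{cor}\label{cor:higher}
Let $P\to S$ be a flat local homomorphism of complete noetherian local $\C$-algebras with residue field $\C$. Suppose that $\dim P\geq1$ and that the closed fibre is a Du Val singularity. Then $A_1(S)=0$.
\end{cor}
\begin{proof}
For any finite homomorphism $\tau\colon P\to\C[[s]]$, the ring $S_\tau=S\otimes_P\C[[s]]$ is a cDV singularity which is finite over $S$. By \ref{thm:cDV}, it suffices to show that each curve $\Gamma\subset\Spec S$ is the birational image of a curve in some $\Spec S_\tau$.

If $\Gamma$ lies in the closed fibre, take any $\tau$, since $S$ and $S_\tau$ have the same closed fibre. Otherwise the normalisation $S\to\C[[s]]$ of $\Gamma$ restricts to a finite homomorphism $\tau$ on $P$. The induced surjection $S_\tau\to\C[[s]]$ defines the required curve.
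\end{proof}

\begin{remark}
The isomorphism \eqref{eq:main} does not extend to higher dimension. The ordinary double point of dimension four is factorial, but by Kn\"orrer periodicity its stable category has Grothendieck group $\Z/2$.
\end{remark}

\section{Gorenstein Terminal Threefolds}

In this section we combine \ref{thm:cDV} with \ref{thm:Dsg}, and prove (B). The passage from local to global follows \cite{KPS}. For the injectivity of $G_0$ under completion of an isolated singularity, see also \cite{KK}.

\begin{definition}\label{def:GT}
A \emph{Gorenstein terminal threefold} is an integral three-dimensional scheme $X$ with an ample line bundle, such that $\Sing X$ is a finite set of closed points, and $\widehat{\cO}_{X,x}$ is an isolated cDV singularity for each $x\in\Sing X$.
\end{definition}

Such a scheme is normal and Gorenstein. By \cite[1.1]{R1}, the terminal threefold singularities of index one are exactly the isolated cDV singularities, so for quasi-projective varieties this is the usual notion.

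The determinant of a perfect complex is a line bundle, so $c_1$ induces a surjection $K_0(\Dsg(X))\to\Cl(X)/\Pic(X)$.

\begin{theorem}\label{thm:global}
Let $X$ be a Gorenstein terminal threefold.
\begin{enumerate}
\item The map $c_1\colon K_0(\Dsg(X))\to\Cl(X)/\Pic(X)$ is an isomorphism.
\item There is an exact sequence
\[
0\to\Pic(X)\to\Cl(X)\to\bigoplus_{x\in\Sing X}\Cl(\widehat{\cO}_{X,x})\to K_{-1}(X)\to0.
\]
\item A collection of objects $M_x\in\uCM\widehat{\cO}_{X,x}$, for $x\in\Sing X$, comes from an object of $\Dsg(X)$ if and only if the collection of classes $c_1(M_x)$ comes from a Weil divisor on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal T$ be as in \ref{thm:Dsg}. The punctured spectrum of each $\widehat{\cO}_{X,x}$ maps flatly to $X_{\reg}$, and determinants commute with pullback. So there is a commutative square
\[
\begin{array}{ccc}
K_0(\Dsg(X))&\longrightarrow&K_0(\mathcal T)\\[3pt]
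\big\downarrow{\scriptstyle c_1}&&\big\downarrow{\scriptstyle c_1}\\[3pt]
\Cl(X)/\Pic(X)&\longrightarrow&\bigoplus_x\Cl(\widehat{\cO}_{X,x}).
\end{array}
\]
The top map is injective by \ref{thm:Dsg}(1)(2), and the right map is bijective by \ref{thm:cDV}. Hence the left map is injective. It is also surjective, which proves (1).

The square now identifies its two horizontal maps. In particular the bottom map is injective, and by \ref{thm:Dsg}(3) its cokernel is $K_{-1}(X)$. This proves (2). Part (3) is the second statement of \ref{thm:Dsg}(2), under the same identification.
\end{proof}

\begin{cor}\label{cor:factorial}
For a Gorenstein terminal threefold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is $\Q$-factorial.
\item $K_0(\Dsg(X))=0$.
\item $G_0(X)$ is generated by the classes of vector bundles.
\end{enumerate}
In particular, \textnormal{(B)} holds.
\end{cor}
\begin{proof}
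(1) $\Leftrightarrow$ (2): The group $\Cl(X)/\Pic(X)$ is torsion-free, by \ref{thm:global}(2) and \ref{lem:pi1}. So it is torsion if and only if it is zero. Now apply \ref{thm:global}(1).

(2) $\Leftrightarrow$ (3): Since $X$ has an ample line bundle, $K_0(X)$ is generated by vector bundles.

A minimal model in (B) is projective and crepant over a Gorenstein base, and has $\Q$-factorial terminal singularities. It is therefore a Gorenstein terminal threefold which satisfies (1).
\end{proof}

\begin{cor}\label{cor:moving}
Let $X$ be a quasi-projective Gorenstein terminal threefold over $\C$. Then every one-cycle on $X$ is rationally equivalent to a one-cycle whose support does not meet $\Sing X$.
\end{cor}
\begin{proof}
We may assume that $X$ is singular. The singular points lie in a common affine open subset, so they have a semilocal ring. Its spectrum $Z$ is a Gorenstein terminal threefold with $K_0(Z)=\Z$ and $\Pic(Z)=0$. By \ref{thm:global}(1), the map $(\rk,c_1)$ is injective on $G_0(Z)$. Hence $\CH^2(Z)=0$ by \ref{lem:filtration}.

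Given a one-cycle $\gamma$ on $X$, there are thus rational functions $a_i$ on prime divisors of $X$ such that $\gamma-\sum_i\dv a_i$ restricts to the zero cycle on $Z$. This says that none of its components contains a singular point.
\end{proof}

\begin{remark}
By \cite{KPS}, a Gorenstein projective variety whose derived category has a semiorthogonal decomposition of Kawamata type satisfies $K_{-1}=0$. So by \ref{thm:global}(2), a projective Gorenstein terminal threefold can have such a decomposition only if $\Cl(X)\to\bigoplus_x\Cl(\widehat{\cO}_{X,x})$ is surjective. In \cite{KPS} this is obtained for $cA_n$ singularities.
\end{remark}

\section{Special cases: higher index}

This section considers the completion $R$ of a terminal threefold singularity of index $r$. We keep the notation $X$ and $U$ of \S\ref{sec:cycles}. We use the following two facts, from \cite[\S3]{R2} and \cite[6.4(B)]{R2} respectively.
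\begin{enumerate}
\item[(a)] The index one cover $\widetilde X\to X$ is regular or an isolated cDV singularity. Its punctured spectrum $\widetilde U$ is an \'etale Galois cover of $U$ with group $\mu_r$.
\item[(b)] If $r>1$, then some member $S\in|-K_X|$ is a Du Val singularity.
\end{enumerate}

The upper bound for $A_1(R)$ will come from \ref{thm:bound}. For the lower bound we need one suitable curve.

\begin{lemma}\label{lem:stable}
There is a curve in $\widetilde X$ which is stable under $\mu_r$.
\end{lemma}
\begin{proof}
We may assume that $r>1$. Take $S$ as in (b), and write $S=\Spec\C[[y_1,y_2]]^G$, where $G\subset\mathrm{SL}_2(\C)$ is finite. The pullback $\widetilde S$ of $S$ is a Cartier divisor in the Gorenstein threefold $\widetilde X$. It therefore has depth two, and so $\widetilde S\cap\widetilde U$ is connected.

Thus $\widetilde S\cap\widetilde U$ is a connected \'etale $\mu_r$-cover of $S\cap U$, whose fundamental group is $G$. This gives a surjection $G\to\mu_r$, and an equivariant finite morphism from the punctured spectrum of $\C[[y_1,y_2]]$ to $\widetilde U$. Choose $g\in G$ which maps to a generator of $\mu_r$, and choose an eigenline of $g$. The closure of its image is the required curve.
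\end{proof}

\begin{theorem}\label{thm:terminal}
Let $R$ be the completion of a terminal threefold singularity of index $r$. Then $A_1(R)\cong\Z/r$, and there is an exact sequence
\[
0\to\Z/r\to G_0(R)\xrightarrow{(\rk,c_1)}\Z\oplus\Cl(R)\to0.
\]
\end{theorem}
\begin{proof}
By (a) and \ref{lem:pi1}, we have $\pi_1(U)=\mu_r$.

We first prove that $A_1(R)$ has at most $r$ elements. By \ref{prop:exists} there is a cellular alteration $Y\to\widetilde X$, of degree $e$ say, in which $D$ contains the closed fibre. We claim that the composition $Y\to X$ is a cellular alteration of degree $er$. Conditions (1) and (3) of \ref{def:cellular} are unchanged. Condition (2) holds because $Y\setminus D$ maps into $U$, which is regular. Condition (4) holds because each curve in $X$ is the image of a curve in $\widetilde X$ under a map whose degree divides $r$. So \ref{thm:bound} applies, and
\[
|A_1(R)|\leq|\operatorname{Hom}(\mu_r,\Z/e^2r^2)|\leq r.
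\]

We next prove that $A_1(R)$ surjects onto $\Z/r$. Let $\Gamma\subset X$ be the image of the curve in \ref{lem:stable}. The group $\mu_r$ acts transitively on the points of $\widetilde U$ above the generic point of $\Gamma$, and it stabilises one of them. So the cover remains connected over $k(\Gamma)$, and the restriction map
\[
H^1(U,\Z/r)=\operatorname{Hom}(\mu_r,\Z/r)\longrightarrow H^1(k(\Gamma),\Z/r)
\]
is injective. By \ref{thm:homology}(4), it follows that $H_2(\Gamma,\Z/r)\to H_2(X,\Z/r)\cong\Z/r$ is surjective. The source is generated by the cycle class of $\Gamma$, so the cycle class map $A_1(R)\to H_2(X,\Z/r)$ is surjective.

Hence $A_1(R)\cong\Z/r$, and the exact sequence is \ref{cor:ses}.
\end{proof}

\begin{remark}
Thus, among terminal threefold singularities, rank and determinant determine the class of every module exactly in the Gorenstein case. This does not extend to all Gorenstein canonical singularities. The proof of \ref{thm:terminal} uses only (a) and a stable curve, so it also applies to $\frac13(1,1,1)$, where it gives $A_1\cong\Z/3$.
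\end{remark}

\begin{thebibliography}{DITV}

\bibitem[AR]{AR}
M.~Auslander and I.~Reiten, \emph{Grothendieck groups of algebras and orders}, J. Pure Appl. Algebra \textbf{39} (1986), 1--51.

\bibitem[Bl]{Bl}
S.~Bloch, \emph{Torsion algebraic cycles and a theorem of Roitman}, Compositio Math. \textbf{39} (1979), 107--127.

\bibitem[BO]{BO}
S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[Br]{Br}
E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 279--284.

\bibitem[Bu]{Bu}
R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CSS]{CSS}
J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and C.~Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. \textbf{50} (1983), 763--801.

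\bibitem[DITV]{DITV}
H.~Dao, O.~Iyama, R.~Takahashi and C.~Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[F]{F}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[ILO]{ILO}
L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[IW]{IW}
O.~Iyama and M.~Wemyss, \emph{Singular derived categories of $\Q$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014), 85--121.

\bibitem[JSS]{JSS}
U.~Jannsen, S.~Saito and K.~Sato, \emph{\'Etale duality for constructible sheaves on arbitrary schemes}, J. Algebraic Geom. \textbf{23} (2014), 571--657.

\bibitem[KK]{KK}
Y.~Kamoi and K.~Kurano, \emph{On maps of Grothendieck groups induced by completion}, J. Algebra \textbf{254} (2002), 21--43.

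\bibitem[KMV]{KMV}
B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

\bibitem[KPS]{KPS}
M.~Kalck, N.~Pavic and E.~Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}, Mosc. Math. J. \textbf{21} (2021), 567--592.

\bibitem[KS]{KS}
M.~Kerz and S.~Saito, \emph{Cohomological Hasse principle and resolution of quotient singularities}, New York J. Math. \textbf{19} (2013), 597--645.

\bibitem[MS]{MS}
A.~S.~Merkurjev and A.~A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 1011--1046.

\bibitem[N]{N}
V.~Navkal, \emph{$K'$-theory of a Cohen--Macaulay local ring with $n$-cluster tilting object}, PhD thesis, UCLA, 2013.

\bibitem[O]{O}
D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. \textbf{226} (2011), 206--217.

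\bibitem[PS]{PS}
N.~Pavic and E.~Shinder, \emph{K-theory and the singularity category of quotient singularities}, Ann. K-Theory \textbf{6} (2021), 381--424.

\bibitem[Q]{Q}
D.~Quillen, \emph{Higher algebraic K-theory: I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[R1]{R1}
M.~Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. 1, North-Holland, 1983, 131--180.

\bibitem[R2]{R2}
M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Sa]{Sa}
S.~Saito, \emph{Class field theory for two-dimensional local rings}, Adv. Stud. Pure Math. 12, North-Holland, 1987, 343--373.

\bibitem[Sc]{Sc}
M.~Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

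\bibitem[Sl]{Sl}
P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[St]{St}
K.~Steele, \emph{The K-theory of (compound) Du Val singularities}, PhD thesis, University of Glasgow, 2020, arXiv:2009.05291.

\bibitem[T]{T}
R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[V]{V}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\bibitem[W]{W}
C.~Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}
\end{document}
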